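# GLOBAL MAXIMUM LIKELIHOOD ESTIMATION FOR $\alpha$-STABLE AUTOREGRESSIVE PROCESSES

Claude

*Autonomous unpublished manuscript*

We find the limiting distribution of the global maximizer of the likelihood for a possibly noncausal autoregression of order $p$ with non-Gaussian stable noise. The maximum is taken over all root configurations and all stable laws with exponent at least $\varepsilon_n$. If $\varepsilon_n\to0$ and $(n\varepsilon_n-p-1)\ln n\to\infty$, the maximizer identifies the order of noncausality, estimates the autoregressive coefficients at rate $n^{1/\alpha}$, and gives asymptotically normal estimates of the noise parameters. The growth condition on $\varepsilon_n$ cannot be weakened. The result includes totally skewed noise, whose skewness is estimated exactly with probability tending to one. If the order is overspecified, the global maximizer is inconsistent, but a penalized likelihood recovers the true order.

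**1. Introduction.** Autoregressive (AR) models with stable noise describe time series with occasional very large values. Because the noise is not Gaussian, the data determine how many roots of the AR polynomial lie inside the unit circle. In practice this number, the order of noncausality, is estimated together with the other parameters by searching for the highest peak of a multimodal likelihood.

The basic limit theorem is due to Andrews, Calder and Davis [1], Theorem 3.2. They fix the order of noncausality at its true value and assume that the skewness satisfies $|\beta_0|<1$. They then show that *some* sequence of local maximizers converges, at rate $n^{1/\alpha_0}$ for the AR coefficients and rate $n^{1/2}$ for the noise parameters. This does not say which peak to use. Nor can one simply take the highest, since the likelihood is unbounded when the exponent $\alpha$ is close to zero.

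We show that a lower limit $\alpha\ge\varepsilon_n$, with $\varepsilon_n$ slightly above $(p+1)/n$, is the only restriction needed. Under it, *every* global maximizer has the limit law found in [1], with the order of noncausality unknown and no compactness assumption. We also determine the limit when $|\beta_0|=1$, so every non-Gaussian stable law is covered. Finally, we prove that the condition on $\varepsilon_n$ is sharp and that the order $p$ must not be overspecified.

For i.i.d. stable data, DuMouchel [10] observed that the likelihood is unbounded and proved asymptotic normality under a fixed lower limit on $\alpha$, apart from exceptional parameter values. Matsui [17] treats the continuous parameterization on compact subsets of the interior. For heavy-tailed time series, Davis, Knight and Liu [8] and Wu [21] analyze $M$-estimation through local objective functions, and the recent results of Kawamo and Masuda [13] for stable Ornstein–Uhlenbeck processes concern local maxima with $|\beta_0|<1$. Andrews and Davis [2] identify the two orders by other means, using AIC and all-pass models. Lii and Rosenblatt [16] show, under regularity conditions, that the normalized likelihood of a non-Gaussian ARMA model is asymptotically largest at the true parameter. We know of no earlier limit theorem for the global maximizer in the present model.

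Section 2 defines the likelihood, and Section 3 contains the theorems. The lemmas on which they rest are proved in the Appendix.

## 2. Preliminaries.

Let $\{X_t\}$ be the strictly stationary solution of
$$\phi_0(B)X_t=Z_t,\qquad \phi_0(z)=1-\phi_{01}z-\cdots-\phi_{0p}z^p,$$
where $B$ is the backshift operator and $\phi_0$ has no zeros on the unit circle. Let $p_0$ be the degree of $\phi_0$ and $s_0$ its number of zeros inside the circle. We identify polynomials with their coefficient vectors.

The stable law with parameter $\tau=(\alpha,\beta,\sigma,\mu)'$ has characteristic function
$$\varphi_\tau(s)=\exp\big\{-|\sigma s|^\alpha\big[1+i\beta(\operatorname{sign}s)\tan(\pi\alpha/2)(|\sigma s|^{1-\alpha}-1)\big]+i\mu s\big\},$$
extended by continuity to $\alpha=1$. Write $f(z;\tau)$ for its density, $\ell=\ln f$, and $f_{\alpha,\beta}$ for the density when $\sigma=1$ and $\mu=0$. The $Z_t$ are i.i.d. with parameter $\tau_0$, where
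$$0<\alpha_0<2,\qquad -1\le\beta_0\le1.$$
Put $f_0=f(\cdot;\tau_0)$ and $\ell_0=\ln f_0$.

We use the following standard facts. Stable densities are unimodal [22]. They are positive on $\mathbb R$ unless $\alpha<1$ and $|\beta|=1$, when they are positive on an open half-line. With $\tilde c(\alpha)=(2/\pi)\Gamma(\alpha)\sin(\pi\alpha/2)$, as $x\to\infty$,
$$x^{\alpha_0}\mathrm P(\pm Z_1>x)\to\tilde c(\alpha_0)\sigma_0^{\alpha_0}(1\pm\beta_0)/2.\tag{2.1}$$
If $\beta_0=1$, then for some $c>0$ (Zolotarev [23], Section 2.5),
$$-\ell_0(-x)\sim cx^{\alpha_0/(\alpha_0-1)}\quad(\alpha_0>1),\qquad \ln\{-\ell_0(-x)\}\sim cx\quad(\alpha_0=1).\tag{2.2}$$

Let $\mathcal P$ be the space of real polynomials of degree at most $p$, and let
$$M(a)=\exp\Big\{\frac1{2\pi}\int_0^{2\pi}\ln|a(e^{ix})|\,dx\Big\}$$
be the Mahler measure. It is multiplicative, continuous and positive on $\mathcal P\setminus\{0\}$, and at most the Euclidean norm $|a|$. Put $N=n-p$, $q=p+1$ and $N'=N-q$. For $a\in\mathcal P\setminus\{0\}$, define
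$$\mathcal L(a,\tau)=\sum_{t=p+1}^n\ell(a(B)X_t;\tau)+N\ln M(a).$$
When $a(0)=1$, Jensen's formula shows that this is the log-likelihood of Breidt et al. [4] and of [1], equation (2.12), for all orders of noncausality at once. For $\lambda\ne0$,
$$\mathcal L(\lambda a,\lambda\cdot\tau)=\mathcal L(a,\tau),\qquad\lambda\cdot\tau:=(\alpha,\beta\operatorname{sign}\lambda,|\lambda|\sigma,\lambda\mu)'.\tag{2.3}$$
We maximize $\mathcal L$ over
$$\Omega_n=\{(\phi,\tau):\phi\in\mathcal P,\ \phi(0)=1,\ \phi\ne0\text{ on }|z|=1,\ \varepsilon_n\le\alpha\le2,\ |\beta|\le1,\ \sigma>0,\ \mu\in\mathbb R\},$$
where $\varepsilon_n>0$. Some lower limit is needed: if $\alpha<q/N'$ and $(\phi,\mu)$ fits $q$ observations exactly, then $\mathcal L\to\infty$ as $\sigma\to0$ with $\beta=0$.

Let $\vartheta=\tau$ if $|\beta_0|<1$, and $\vartheta=(\alpha,\sigma,\mu)'$ if $|\beta_0|=1$. Let $\mathbf I$ be the covariance matrix of $\partial_\vartheta\ell(Z_1;\tau_0)$. The Appendix shows that it is finite and nonsingular.

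Throughout, "w.h.p." means with probability tending to one, and $c,C$ are positive constants that may change from line to line. Replacing $X_t$ by $-X_t$ if necessary, we assume $\beta_0>-1$ in all proofs.

## 3. Asymptotic results.

Define $\mathbf c_j\in\mathbb R^p$ by the Laurent expansion $\sum_j\mathbf c_jz^j=-(z,\dots,z^p)'/\phi_0(z)$ on the unit circle. For $u\in\mathbb R^p$, let
$$W(u)=\sum_{k\ge1}\sum_{j\ne0}\{\ell_0(Z_{k,j}+u'\mathbf c_jy_k)-\ell_0(Z_{k,j})\},\qquad y_k=\tilde c(\alpha_0)^{1/\alpha_0}\sigma_0\delta_k\Gamma_k^{-1/\alpha_0}.\tag{3.1}$$
Here the $Z_{k,j}$ are i.i.d. copies of $Z_1$, the $\delta_k$ are i.i.d. signs with mean $\beta_0$, and the $\Gamma_k$ are the points of a unit-rate Poisson process. The three families are independent. This is the function introduced in [1], written in the coordinates of $\phi$. It may equal $-\infty$ when $\alpha_0<1$ and $|\beta_0|=1$.

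THEOREM 3.1. *Almost surely, $e^W$ is well defined and continuous, $W(u)\to-\infty$ as $|u|\to\infty$, and $W$ has a unique maximizer $\xi$.*

For $|\beta_0|<1$, uniqueness is stated in [1]. Our proof uses no concavity. It perturbs one variable at a time, in the spirit of Cox [7].

PROOF. Condition on $\{y_k\}$. Since $\Gamma_k/k\to1$, Lemma A.3 with $K=m=\infty$ gives everything except uniqueness.

Fix $(k,j)$ and write
$$e^{W(u)}=H(u)f_0(Z_{k,j}+u'\mathbf c_jy_k)/f_0(Z_{k,j}),$$
where $H$ is continuous and does not involve $Z_{k,j}$. For each integer $T$, the function $H_T(z)=\max_{|u|\le T}H(u)f_0(z+u'\mathbf c_jy_k)$ is Lipschitz, so it is almost surely differentiable at $Z_{k,j}$. If $u$ maximizes $W$ and $|u|\le T$, then $z\mapsto H(u)f_0(z+u'\mathbf c_jy_k)$ touches $H_T$ from below at $Z_{k,j}$, where both are positive. Their logarithmic derivatives agree there. Hence, almost surely, any two maximizers $u,\tilde u$ satisfy
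$$\ell_0'(Z_{k,j}+u'\mathbf c_jy_k)=\ell_0'(Z_{k,j}+\tilde u'\mathbf c_jy_k)\qquad\text{for all }k\ge1,\ j\ne0.$$
As $\ell_0$ is not affine, $\ell_0'$ is injective on some interval. For each $j$, infinitely many $Z_{k,j}$ lie in the middle third of that interval, and $0\ne y_k\to0$. Thus $(u-\tilde u)'\mathbf c_j=0$ for all $j\ne0$. The polynomial $\sum_i(u_i-\tilde u_i)z^i$ is then a constant multiple of $\phi_0$, and evaluation at zero gives $u=\tilde u$. $\square$

The main result follows.

THEOREM 3.2. *Suppose that $\phi_{0p}\ne0$, that $\limsup\varepsilon_n<\alpha_0$, and that*
$$(n\varepsilon_n-p-1)\ln n\to\infty.\tag{3.2}$$
*Then w.h.p. $\mathcal L$ attains its supremum over $\Omega_n$. Let $(\hat\phi_{\rm ML},\hat\tau_{\rm ML})$ be any measurable choice of maximizer. Then w.h.p. $\hat\phi_{\rm ML}$ has exactly $s_0$ zeros inside the unit circle, and*
$$\big(n^{1/\alpha_0}(\hat\phi_{\rm ML}-\phi_0),\ n^{1/2}(\hat\vartheta_{\rm ML}-\vartheta_0)\big)\xrightarrow{d}(\xi,\mathbf Y),$$
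*where $\mathbf Y\sim N(0,\mathbf I^{-1})$ is independent of $\xi$. If $|\beta_0|=1$, then in addition $\mathrm P(\hat\beta_{\rm ML}=\beta_0)\to1$.*

For example, $\varepsilon_n=(p+2)/n$ works for every true parameter. The case $\alpha_0=2$ must be excluded, because $s_0$ is then not identifiable.

We first prove a result on a fixed neighborhood, in coordinates that make the residuals linear. Let $a_0=z^k\phi_0$ with $0\le k\le p-p_0$. Take a basis $a_1,\dots,a_p$ of the hyperplane of those $a\in\mathcal P$ for which the Laurent series of $a/a_0$ has no constant term. Write
$$(a_1,\dots,a_p)'/a_0=\sum_{j\ne0}\mathbf c_jz^j.$$
For $k=0$ we choose $a_i=-z^i-(\mathbf c_0)_i\phi_0$, which gives the vectors in (3.1). In every case the $\mathbf c_j$, $j\neq0$, span $\mathbb R^p$ and decay geometrically. These are the only properties we use, and Theorem 3.1 holds for any such vectors.

With $V_t=\sum_{j\ne0}\mathbf c_jZ_{t-j}$, the difference $\mathcal L(a_0+\sum_id_ia_i,\tau)-\mathcal L(a_0,\tau_0)$ equals, after a time shift by $k$,
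$$L_n(d,\tau)=\sum_{t=p+1}^n\{\ell(Z_t+d'V_t;\tau)-\ell_0(Z_t)\}+N\ln M\Big(1+\sum_{j\ne0}d'\mathbf c_jz^j\Big).\tag{3.3}$$
The last term is $O(n|d|^2)$, because the series has mean zero on the circle.

THEOREM 3.3. *Let $\mathcal U$ be a sufficiently small compact neighborhood of $(0,\tau_0)$, and let $(\hat d,\hat\tau)$ maximize $L_n$ over $\mathcal U$. Then*
$$\big(n^{1/\alpha_0}\hat d,\ n^{1/2}(\hat\vartheta-\vartheta_0)\big)\xrightarrow{d}(\xi,\mathbf Y),$$
*and $\hat\beta=\beta_0$ w.h.p. if $|\beta_0|=1$. Moreover, $\max_{\mathcal U}L_n$ converges in distribution to a finite limit and is asymptotically independent of $(Z_p,Z_n)$.*

PROOF. Put $u=n^{1/\alpha_0}d$ and $v=n^{1/2}(\vartheta-\vartheta_0)$. Let $\tau^\circ$ be $\tau$ with $\vartheta$ replaced by $\vartheta_0$, so that $\tau^\circ=\tau_0$ unless $\beta_0=1$. By Lemma A.6, the maximizer lies w.h.p. in the shrinking set $\mathcal U_n$ defined in (A.6). Uniformly on that set, Lemma A.7 gives
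$$L_n(d,\tau)-L_n(0,\tau^\circ)=W_n(u,\tau)+v'\mathbf S_n-\tfrac12v'\mathbf Iv+o_p(1).\tag{3.4}$$
Here $\mathbf S_n\xrightarrow{d}\mathbf S\sim N(0,\mathbf I)$ and $e^{W_n}\xrightarrow{d}e^W$ locally uniformly, with independent limits. The lemma also shows that $W_n$ is bounded above in probability and is uniformly large and negative for large $|u|$.

If $\beta_0=1$, hold $\beta$ fixed at $\hat\beta$. In either case $(\hat u,\hat v)$ maximizes the left side of (3.4), which vanishes at $(0,0)$. It follows that $\hat u$, $\hat v$ and $W_n(\hat u,\hat\tau)$ are $O_p(1)$. The limit $W(u)+v'\mathbf S-v'\mathbf Iv/2$ has the unique maximizer $(\xi,\mathbf I^{-1}\mathbf S)$. The argmax theorem ([19], Theorem 3.2.2), applied to the exponential of (3.4), now gives the stated convergence.

Lemma A.8 gives $\hat\beta=1$ w.h.p. when $\beta_0=1$. Thus $L_n(0,\hat\tau^\circ)=0$ w.h.p. in all cases, and $\max_{\mathcal U}L_n\xrightarrow{d}W(\xi)+\mathbf S'\mathbf I^{-1}\mathbf S/2$. The asymptotic independence is part of Lemma A.7. $\square$

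PROOF OF THEOREM 3.2. Here $p_0=p$, so only $k=0$ occurs. By (2.3), a point $(d,\tau)\in\mathcal U$ corresponds to the parameter
$$(\phi_0+\lambda d,\ \lambda\cdot\tau),\qquad\lambda=(1-d'\mathbf c_0)^{-1},$$
where $\lambda d$ is added to $(\phi_{01},\dots,\phi_{0p})'$. For small $\mathcal U$ and large $n$, these parameters lie in $\Omega_n$. By Lemma A.5(b), w.h.p. every other point of $\Omega_n$ has smaller likelihood than $(\phi_0,\tau_0)$. The global maximizers therefore correspond exactly to the maximizers of $L_n$ on the compact set $\mathcal U$.

At these points $\lambda=1+O_p(n^{-1/\alpha_0})=1+o_p(n^{-1/2})$, so Theorem 3.3 gives the limits. Rouché's theorem gives the number of zeros. $\square$

Neither (3.2) nor the condition $\phi_{0p}\ne0$ can be relaxed.

THEOREM 3.4. (a) *Suppose that (3.2) fails. Let $\phi_0$ be arbitrary and $\tau_0=(\alpha_0,0,1,0)'$, with $\alpha_0$ sufficiently small. Then there is a neighborhood of $(\phi_0,\tau_0)$ which, w.h.p. along a subsequence, contains no maximizer of $\mathcal L$ over $\Omega_n$.*

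(b) *Let $\varepsilon_n$ be as in Theorem 3.2, but let $\phi_{0p}=0$. There is $c>0$ such that, for every $T$,*
$$\liminf_{n\to\infty}\mathrm P\Big(\sup_{\Omega_n\cap\{|\phi|\le T\}}\mathcal L<\sup_{\Omega_n}\mathcal L\Big)\ge c.$$

PROOF. (a) For some $A\ge1$, along a subsequence, $\varepsilon_n\le\alpha:=(q+A/\ln n)/n$.

Consider the $q$ linear equations $\phi(B)x_t=\mu$, $p<t\le2p+1$, in the unknowns $(\phi,\mu)$. Suppose that $x_1=\dots=x_p=0$ and that the later $x_t$ are generated by $(\phi_0,\mu^*)$, with $\mu^*\ne0$ small. Then the system is triangular and nonsingular, with solution $(\phi_0,\mu^*)$. The vector $(X_1,\dots,X_{2p+1})$ has full support, being a nondegenerate linear function of independent variables with positive densities. By ergodicity, for each $\delta>0$ some block of $q$ consecutive observations is therefore fitted exactly by a pair $(\tilde\phi,\tilde\mu)$ within $\delta$ of $(\phi_0,0)$.

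Put $\mathbf x_t=(X_t,\dots,X_{t-p},1)'$. By Lemma A.4, w.h.p. the other $N'$ residuals $e_t=\tilde\phi(B)X_t-\tilde\mu$ satisfy
$$|e_t|^{-\alpha}\le2,\qquad|e_t|\le|Z_t|+\delta|\mathbf x_t|.$$
Take $\tilde\tau=(\alpha,0,y^{1/\alpha},\tilde\mu)'$, with $y$ a small absolute constant. The lower bounds in Lemma A.1(b) give
$$\mathcal L(\tilde\phi,\tilde\tau)\ge N\ln M(\tilde\phi)-\Big(N'-\frac q\alpha\Big)\ln\frac1{\alpha y}-(1+\alpha)\sum_{e_t\ne0}\ln|e_t|-Cn.$$
For large $n$ we have $0\le N'-q/\alpha\le An/\ln n$. Choosing $\delta$ small and using the ergodic theorem, we obtain w.h.p.
$$n^{-1}\mathcal L(\tilde\phi,\tilde\tau)\ge\ln M(\phi_0)-\mathrm E\ln|Z_1|-A-C,$$
with $C$ absolute. On a compact neighborhood of the true parameter, Lemmas A.5(a) and A.1(b) give
$$\limsup n^{-1}\sup\mathcal L\le\ln M(\phi_0)-\mathrm E\ln|Z_1|+\ln(C\alpha_0).$$
The second bound is smaller than the first when $\alpha_0$ is small.

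(b) Polynomials with $\phi(0)=1$ and $|\phi|\le T$ stay away, up to scaling, from $z^k\phi_0$ for $k\ge1$. By Lemma A.5(b), the restricted supremum is w.h.p. at most $\mathcal L(\phi_0,\tau_0)+\max_{\mathcal U}L_n$. Letting $\delta\to0$ in $(z+\delta)\phi_0$ and using (2.3), we see that the full supremum is at least
$$\mathcal L(z\phi_0,\tau_0)=\mathcal L(\phi_0,\tau_0)+\ell_0(Z_p)-\ell_0(Z_n).$$
The variable $\ell_0(Z_p)-\ell_0(Z_n)$ is unbounded above, so the last assertion of Theorem 3.3 finishes the proof. $\square$

The order need not be known in advance, however.

COROLLARY 3.5. *Suppose that $1\le p_0\le\bar p$, and let $\varepsilon_n$ be as in Theorem 3.2 with $\bar p$ in place of $p$. Let $\hat p$ maximize $\sup_{\Omega_n}\mathcal L-(p/2)\ln n$ over $1\le p\le\bar p$. Then $\hat p=p_0$ w.h.p., so the conclusions of Theorem 3.2 hold for the fit of order $\hat p$.*

PROOF. For $p\ge p_0$, Lemma A.5(b) and Theorem 3.3, applied for each $k$, give
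$$\sup_{\Omega_n}\mathcal L=\sum_{t=1}^n\ell_0(Z_t)+n\ln M(\phi_0)+O_p(1).$$
For $p<p_0$, Lemma A.5(b) shows that the supremum is smaller by an amount of order $n$. $\square$

## APPENDIX

We begin with two lemmas on stable densities.

LEMMA A.1. (a) *For $0<\varepsilon\le1/2$, we have $f_{\alpha,\beta}(x)\le C(1+|x|)^{-1-\varepsilon/2}$ uniformly in $\alpha\in[\varepsilon,2]$ and $|\beta|\le1$. The modes of these densities are bounded.*

(b) *Let $\alpha\le1/2$ and $g(x)=f_{\alpha,\beta}(x-\beta\tan(\pi\alpha/2))$. With absolute constants,*
$$g(x)\le\alpha^{-1/\alpha},\qquad|x|g(x)\le C\alpha\min(1,|x|^{-\alpha}).$$
*If $\beta=0$, then $g(0)\ge c(e\alpha)^{-1/\alpha}$, and $g(x)\ge c\alpha|x|^{-1-\alpha}$ whenever $|x|^{-\alpha}\le c$.*

PROOF. (a) Uniformly, $|1-\varphi(s)|\le C|s|^{\varepsilon/2}$ for $|s|\le1$, so the mass outside $[-x,x]$ is at most $Cx^{-\varepsilon/2}$. By Fourier inversion the densities are uniformly bounded and Lipschitz. Tightness bounds their maxima from below, so a fixed amount of mass lies within distance one of each mode. Hence the modes are bounded. For large $|x|$, unimodality gives $f_{\alpha,\beta}(x)|x|/2\le C|x|^{-\varepsilon/2}$.

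(b) Fourier inversion gives $g\le\Gamma(1+1/\alpha)/\pi$, with equality at zero when $\beta=0$. Also $(x/e)^x\le\Gamma(1+x)\le x^x$ for $x\ge1$.

By [6], a variable with density $g$ can be written as $AE^{-(1-\alpha)/\alpha}$, with $E$ standard exponential and independent of $A$. The logarithm of its modulus thus has density at most $\alpha/(e(1-\alpha))$, which gives $|x|g(x)\le\alpha$.

For $x>0$ we have the expansion ([12], Section XVII.6)
$$xg(x)=\frac1\pi\sum_{k\ge1}(-1)^{k+1}\frac{\Gamma(k\alpha+1)}{k!}\sin(k\pi\alpha r)(\lambda x^{-\alpha})^k,$$
where $0\le r\le1$ and $1\le\lambda\le\sqrt2$, with $r=1/2$ and $\lambda=1$ if $\beta=0$. Since $\Gamma(k\alpha+1)\le\sqrt{k!}$, the terms with $k\ge2$ sum to $O(\alpha x^{-2\alpha})$ for $x\ge1$. The remaining bounds follow, with reflection for $x<0$. $\square$

By part (a), we may fix $\gamma\in(0,1/2)$ such that
$$\mathrm Ef_0(Z_1)^{-2\gamma}<\infty,\qquad\text{and hence}\qquad\mathrm P(f_0(Z_1)\le x)\le Cx^{2\gamma}.\tag{A.1}$$

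LEMMA A.2. *Let $0<\eta<1$. The following hold uniformly for $\tau$ near $\tau_0$.*

(a) *Every derivative of $f$ in $(z,\tau)$ is bounded in $L^1(dz)$ and $L^\infty(dz)$.*

(b) *Every derivative in $(z,\vartheta)$ satisfies $|\partial f|\le Cf^{1-\eta}$. If it has positive order, then $|\partial\ell|\le Cf^{-\eta}$ on $\{f>0\}$.*

(c) *If $\beta_0=1$, then $\partial_\beta f\le Cf^{1-\eta}$ everywhere, and $|\partial_\beta f|\le Cf^{1-\eta}$ to the right of the mode.*

(d) *The function $f^\eta$ is Lipschitz in $(z,\vartheta)$, and $f(z+y;\tau)^\eta\ge f_0(z)^\eta-C(|y|+|\tau-\tau_0|)$.*

PROOF. The Lévy–Khintchine formula reads
$$\ln\varphi_\tau(s)=ib(\tau)s+\int(e^{isy}-1-isy1_{|y|\le1})\nu(y)\,dy,$$
where $\nu(y)=\frac12\alpha\tilde c(\alpha)\sigma^\alpha(1+\beta\operatorname{sign}y)|y|^{-1-\alpha}$. Setting $s=1$ shows that $b$ is smooth. A $\tau$-derivative $\partial\ln\varphi_\tau$ is the Fourier multiplier of the operator
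$$\mathcal Ag(z)=-(\partial b)g'(z)+\int\{g(z-y)-g(z)+yg'(z)1_{|y|\le1}\}\,\partial\nu(y)\,dy.\tag{A.2}$$
Every derivative of $f$ is therefore a finite sum of terms $\mathcal A_1\cdots\mathcal A_rf^{(k)}$.

Call $g$ *dominated* if $|g^{(k)}|\le C_{k,\eta}f^{1-\eta}$ for all $k\ge0$ and all $\eta$. On the half-line that starts at $z$ and points away from the mode, the supremum of $f$ is $f(z)$. The Landau–Kolmogorov inequality on that half-line gives, for $k<l$,
$$|f^{(k)}(z)|\le Cf(z)^{1-k/l}\|f^{(l)}\|_\infty^{k/l}.$$
So $f$ is dominated, and $f^\eta$ is Lipschitz in $z$. Part (a) follows from Lemma A.1(a), since $\|\mathcal Ag\|\le C(\|g\|+\|g'\|+\|g''\|)$ in both norms.

For (b), it suffices to show that $\mathcal A$ preserves domination when $\partial$ involves only $\vartheta$. In that case $|\partial\nu(y)|\le C(1+|\ln|y||)^r\nu(y)$ for some $r$. As $\mathcal A$ commutes with differentiation, we need only bound $\mathcal Ag(z)$. If $f(z)=0$, then $g$ vanishes on $(-\infty,z]$ and $\nu$ vanishes on $(-\infty,0)$, so $\mathcal Ag(z)=0$.

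Otherwise choose $\delta=cf(z)^\eta\le1$ so that $f\le2f(z)$ on $[z-\delta,z+\delta]$. The range $|y|\le\delta$ in (A.2), and all remaining terms containing $g(z)$ or $g'(z)$, contribute $O(\delta^{-2}f(z)^{1-\eta})$.

Let $\nu_\delta=\nu1_{|y|>\delta}$. The number of jumps exceeding $\delta$ in modulus is Poisson, with mean $O(\delta^{-2})$ and probabilities $\pi_i$, say. Given $i\ge1$ such jumps, the stable variable has a density $g_i\le2/\delta$. By Hölder's inequality,
$$f*\nu_\delta=\sum_{i\ge1}i\pi_ig_i\le f^{1-\eta}\Big(\frac2\delta\sum_ii^{1/\eta}\pi_i\Big)^\eta\le C\delta^{-3}f^{1-\eta}.$$
A second application gives
$$\int_{|y|>\delta}|g(z-y)\,\partial\nu(y)|\,dy\le C\delta^{-2\eta}(f*\nu_\delta)(z)^{1-\eta}\le Cf(z)^{1-5\eta}.$$
Since $\eta$ is arbitrary, (b) follows.

For (c), the same estimates cover all of $\partial_\beta f(z)$ except a term
$$-c\int_{y<-\delta}f(z-y)|y|^{-1-\alpha}dy.$$
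This term is nonpositive, and it is $O(\delta^{-2}f(z))$ to the right of the mode. Where $f=0$ we have $\beta=1$, and then $\partial_\beta f\le0$ because $f\ge0$. Integrating (b) and (c) gives (d). $\square$

We record two consequences. First, fix $D,c>0$, and suppose that $f_0(z)\ge n^{-D}$ and $|y|+|\tau-\tau_0|\le n^{-c}$. Then, for large $n$,
$$f(z+y;\tau)\ge f_0(z)/2,\qquad\partial\ell(z+y;\tau)=O(n^\eta),\tag{A.3}$$
for every $\eta>0$ and every derivative of positive order in $(z,\vartheta)$.

Second, by (A.1), these derivatives of $\ell$ have all moments at $(Z_1,\tau_0)$. The corresponding derivatives of $f$ integrate to zero and vanish where $f$ does. Hence the scores are centered and $\mathrm E\partial^2_\vartheta\ell(Z_1;\tau_0)=-\mathbf I$. The map
$$\tau\mapsto\big(\ln\varphi_\tau(1/\sigma_0),\ \ln\varphi_\tau(2/\sigma_0)\big)\tag{A.4}$$
has injective differential at $\tau_0$: its real parts determine $(\alpha,\sigma)$ to first order, and its imaginary parts then determine $(\mu,\beta)$. So $v'\partial_\vartheta f(\cdot;\tau_0)\equiv0$ forces $v=0$, and $\mathbf I$ is nonsingular.

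The next lemma applies both to $W$ and to its finite-sample version. Let $K,m\in\mathbb N\cup\{\infty\}$, and let $y_k$ be nonrandom with
$$A^{-1}\le k^{1/\alpha_0}|y_k|\le A\qquad(k\le K).\tag{A.5}$$
Put
$$R_{k,j}(u)=\frac{f_0(Z_{k,j}+u'\mathbf c_jy_k)}{f_0(Z_{k,j})},\qquad\Phi(u)=\frac1\gamma\sum\{R_{k,j}(u)^\gamma-1\},$$
with sums over $k\le K$ and $0<|j|\le m$. Note that $\sum\ln R_{k,j}\le\Phi$.

LEMMA A.3. *For fixed $A$, the following hold uniformly in $K$, $\{y_k\}$ and all sufficiently large $m$.*

(a) *Fix $T,\delta>0$. With probability tending to one as $J\to\infty$, for all $|u|\le T$, the ratios $R_{k,j}(u)$ with $\max(k,|j|)>J$ are at least $1/2$, and the sum of their logarithms is at most $\delta$ in modulus. If $K=m=\infty$, then almost surely $\sum\ln R_{k,j}$ converges uniformly on $|u|\le T$ once finitely many terms are removed.*

(b) *With probability tending to one as $T\to\infty$, $\Phi(u)\le-c|u|^{\alpha_0}$ whenever $T\le|u|\le K^{1/\alpha_0}$.*

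PROOF. (a) By (A.1), the events $f_0(Z_{k,j})<(k|j|)^{-1/\gamma}$ have summable probabilities. The shifts $u'\mathbf c_jy_k$ are $O((k|j|)^{-1/2})$. Outside these events and for large $k|j|$, Lemma A.2(d) with $\eta=\gamma/4$ shows that $f_0\ge f_0(Z_{k,j})/2$ along the whole shift. Therefore
$$\ln R_{k,j}(u)=u'\mathbf c_jy_k\ell_0'(Z_{k,j})+O\big(|\mathbf c_j|^2k^{-2/\alpha_0}f_0(Z_{k,j})^{-\gamma}\big).$$
The remainder bounds have summable means. The vectors $\mathbf c_jy_k\ell_0'(Z_{k,j})$ are independent and centered, with summable variances. Both claims follow.

(b) Let $g(z,x)=\{f_0(z+x)/f_0(z)\}^\gamma-1$. By Lemma A.2(b), $f_0^\gamma$ is twice continuously differentiable, and $g$ and its first two $x$-derivatives are $O(f_0(z)^{-\gamma})$. By Hölder's inequality, $\mathrm Eg(Z_1,x)<0$ for $x\ne0$. This mean is continuous and tends to $-1$ at infinity, so it is at most $-c$ for $|x|\ge1$. Comparison with an integral gives
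$$\sum\min(1,r^2|\mathbf c_j|^2y_k^2)\le Cr^{\alpha_0}\qquad(r>0).$$

Let $r$ be large with $r^{\alpha_0}\le K$, and let $r/2\le|u|\le3r$. Finitely many $\mathbf c_j$ span $\mathbb R^p$, so at least $cr^{\alpha_0}$ shifts have modulus at least one. Hence, for some $c_1>0$,
$$\mathrm E\Phi(u)\le-3c_1r^{\alpha_0},\qquad\operatorname{Var}\Phi(u)\le Cr^{\alpha_0}.$$
Cover $\{r\le|u|\le2r\}$ by $O(\lambda^{-p})$ cubes of side $\lambda r$, with $\lambda$ small. By Chebyshev's inequality, $\Phi\le-2c_1r^{\alpha_0}$ at all their vertices, except with probability $C\lambda^{-p}r^{-\alpha_0}$.

A point of a cube is a convex combination of its vertices. The value of $\Phi$ there exceeds the same combination of vertex values by at most
$$C\sum f_0(Z_{k,j})^{-\gamma}\min(1,\lambda^2r^2|\mathbf c_j|^2y_k^2).$$
By Markov's inequality this is at most $c_1r^{\alpha_0}$, except with probability $C\lambda^{\alpha_0}$. Take $\lambda=r^{-\alpha_0/(p+\alpha_0)}$. Both exceptional probabilities are then $O(r^{-\alpha_0^2/(p+\alpha_0)})$, which is summable over dyadic $r$. $\square$

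The next two lemmas control the likelihood far from the true parameter. They do not require $p\ge p_0$. For a unit vector $w\in\mathbb R^{p+2}$, let $e_1(w)\le\dots\le e_N(w)$ be the ordered values of $|w'\mathbf x_t|$, $p<t\le n$, where $\mathbf x_t=(X_t,\dots,X_{t-p},1)'$.

LEMMA A.4. *There are a constant $C$ and random variables $1\le\zeta_n=O_p(1)$ such that $e_i(w)\ge\zeta_n^{-1}(i/N)^C$ for all $w$ and all $i>q$. In particular,*
$$\sup_w\sum_{i>q}\ln^+\{1/e_i(w)\}=O_p(n).$$

PROOF. For a set $S$ of $p+2$ times, let $\mathbf X_S$ be the square matrix with rows $\mathbf x_t'$, $t\in S$, and let $\lambda_S$ be its least singular value. Its determinant is a polynomial of degree at most $q$ in $k\le q(q+1)$ of the $X_t$. Up to relabeling, only finitely many such polynomials occur.

None of them is zero. To see this, substitute $X_t=\sum_{i=2}^{p+2}i^t$ and write $w=(a,\mu)$. Then
$$w'\mathbf x_t=\mu+\sum_{i=2}^{p+2}a(1/i)\,i^t.$$
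A nontrivial combination of $p+2$ real exponentials has at most $p+1$ real zeros. So $\mathbf X_Sw=0$ forces $\mu=0$ and $p+1$ zeros of $a$, that is, $w=0$.

Any $k$ distinct $X_t$ have a joint density bounded by a constant that does not depend on the times. Indeed, if $\sum v_tX_t=\sum\psi_jZ_j$, Parseval's identity gives $\|\psi\|_{\alpha_0}\ge\|\psi\|_2\ge c|v|$. The joint characteristic function is thus at most $\exp(-c|v|^{\alpha_0})$ in modulus.

The Brudnyi–Ganzburg inequality [5] states that a nonzero polynomial $Q$ of degree at most $q$ satisfies $|Q|\le x\sup|Q|$ on at most a fraction $4kx^{1/q}$ of a $k$-dimensional cube. On $[-r,r]^k$ with $r\ge1$, we have $|\det\mathbf X_S|\le Cr^q\lambda_S$. Therefore
$$\mathrm P(\lambda_S\le x)\le Cr^{-\alpha_0}+Cr^{k+1}x^{1/q}.$$
Taking $r$ to be a small negative power of $x$ shows that $\sup_S\mathrm E\lambda_S^{-\theta}<\infty$ for some $\theta>0$.

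If $S$ is chosen among the times of the $i$ smallest values, then $\lambda_S\le\sqrt{p+2}\,e_i(w)$. Hence
$$\binom i{p+2}e_i(w)^{-\theta}\le C\sum_S\lambda_S^{-\theta}=O_p(N^{p+2}),$$
where the last sum runs over all $S$ and does not depend on $i$ or $w$. $\square$

By (2.3), we may normalize by $\sigma=1$ instead of $a(0)=1$. Let $\Xi$ be the set of all $(a,\tau)$ with $a\in\mathcal P\setminus\{0\}$ and $\sigma=1$. Put
$$\Xi_0=\{(\lambda z^k\phi_0,\lambda\cdot\tau_0):\lambda=\pm1/\sigma_0,\ 0\le k\le p-p_0\},\qquad\Lambda_0=\mathrm E\ell_0(Z_1)+\ln M(\phi_0).$$
The set $\Xi_0$ is empty if $p<p_0$.

LEMMA A.5. (a) *For each compact $F\subset\Xi$, $\limsup n^{-1}\sup_F\mathcal L$ is almost surely at most $\Lambda_0$, and at most $\Lambda_0-c$ if $F\cap\Xi_0=\emptyset$.*

(b) *Assume (3.2). For every open $\mathcal O\supset\Xi_0$ and every $\delta>0$, there is $c>0$ such that, for large $n$, with probability at least $1-\delta$,*
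$$\mathcal L\le n(\Lambda_0-c)\qquad\text{on }(\Xi\setminus\mathcal O)\cap\{\alpha\ge\varepsilon_n\}.$$

PROOF. (a) Let $\Lambda(a,\tau)=\mathrm E\ell(a(B)X_1;\tau)+\ln M(a)$. The summands of $\mathcal L$ are continuous as maps into $[-\infty,\infty)$ and bounded above on compact sets. So $\Lambda$ is upper semicontinuous. Wald's finite covering argument and the ergodic theorem bound the upper limit by $\max_F\Lambda$. It remains to show that $\Lambda\le\Lambda_0$, with equality only on $\Xi_0$.

We use differential entropy, denoted Ent, as Donoho [9] did for deconvolution. Write $a/\phi_0=\sum\psi_jz^j$ and $A_\pm=\{\sum_j(\psi_j^\pm)^{\alpha_0}\}^{1/\alpha_0}$. By stability, $U=a(B)X_1$ has the law of a translate of $A_+Z_1-A_-Z_2$. The entropy power inequality [15] says that $e^{2\,\mathrm{Ent}}$ is superadditive over independent summands; all entropies here are finite. Together with Gibbs' inequality, it gives
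$$-\mathrm E\ell(U;\tau)\ge\mathrm{Ent}(U)\ge\mathrm{Ent}(Z_1)+\tfrac12\ln(A_+^2+A_-^2).$$
Next, since $\alpha_0<2$, and by Jensen's inequality,
$$A_+^2+A_-^2\ge\sum_j\psi_j^2\ge M(a)^2/M(\phi_0)^2.$$
Thus $\Lambda\le\Lambda_0$.

Equality in the first step of the last display allows at most one positive and one negative $\psi_j$. Equality in the second requires $|a/\phi_0|$ to be constant on the circle. Together they force $a=\lambda z^k\phi_0$. Equality in Gibbs' inequality then gives $\tau=\lambda\cdot\tau_0$.

(b) By (a), it suffices to confine $\{\mathcal L\ge n(\Lambda_0-1),\ \alpha\ge\varepsilon_n\}$ to a fixed compact set with probability close to one.

First let $\varepsilon_n\le\alpha\le\varepsilon\le1/2$. Write $a(B)X_t-\mu+\beta\tan(\pi\alpha/2)=rw'\mathbf x_t$, with $|w|=1$ and $r\ge|a|\ge M(a)$. By (3.2), $\alpha\ge q/N'$ for large $n$, so Lemma A.1(b) gives $g(x)\le C\alpha|x|^{-N/N'}$. Use this bound for the $N'$ largest residuals, and use $g\le\alpha^{-1/\alpha}$ for the other $q$. The terms in $\ln r$ cancel, and Lemma A.4 yields, uniformly,
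$$\mathcal L\le-(N'-q/\alpha)\ln(1/\alpha)+O_p(n).$$
Separating the cases $\alpha\ge2q/N'$ and $\alpha<2q/N'$ gives
$$\Big(1-\frac q{N'\alpha}\Big)\ln\frac1\alpha\ge\min\Big\{\frac12\ln\frac1\varepsilon,\ \frac{N'\varepsilon_n-q}{2q}\ln\frac{N'}{2q}\Big\}.$$
The second entry tends to infinity by (3.2). A small fixed $\varepsilon$ therefore excludes this range of $\alpha$.

For $\alpha\ge\varepsilon$, Lemmas A.1(a) and A.4 give, uniformly,
$$\mathcal L\le N\ln|a|-(1+\varepsilon/2)N'\ln^+|(a,\mu)|+O_p(n).$$
On the set in question, this bounds $|(a,\mu)|$ from above and $|a|$ from below. $\square$

We turn to the local analysis. Let $m=\lceil\ln^2n\rceil$ and $\bar V_t=\sum_{0<|j|\le m}\mathbf c_jZ_{t-j}$. By (2.1) and geometric decay, $\mathrm P(|\bar V_t|>x)\le Cx^{-\alpha_0}$. For a large constant $D\ge\max(3,1/\alpha_0)$, w.h.p.
$$f_0(Z_t)\ge n^{-D},\qquad|V_t|\le n^D,\qquad|V_t-\bar V_t|\le n^{-3D}\qquad(p<t\le n).$$
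All pathwise bounds below are made on this event.

Put $\omega(\tau)=1-\beta$ if $\beta_0=1$, and $\omega(\tau)=0$ otherwise. Define
$$\mathcal U_n=\{(d,\tau):|d|\le n^{\eta-1/\alpha_0},\ |\vartheta-\vartheta_0|\le n^{\eta-1/2},\ \omega(\tau)\le n^{\eta-1}\}.\tag{A.6}$$

LEMMA A.6. *If $\mathcal U$ is sufficiently small, then for every $\eta>0$, w.h.p. $L_n<0$ on $\mathcal U\setminus\mathcal U_n$.*

PROOF. We adapt the Hellinger covering method (see, e.g., Wong and Shen [20]). Let $h(\tau)^2=1-\int\sqrt{f(\cdot;\tau)f_0}$. For $(\alpha,\beta,\sigma)$ near its true value and all $\mu\in\mathbb R$, we claim that
$$h(\tau)^2\ge c\min(1,|\tau-\tau_0|^2)+c_\eta\,\omega(\tau)^{1+\eta}.\tag{A.7}$$
Away from $\tau_0$, $h$ is bounded below. Near $\tau_0$, the first term comes from (A.4) and $|\varphi_\tau-\varphi_{\tau_0}|\le Ch(\tau)$.

For the second term, let $\beta_0=1$ and $x=\omega^{-\eta/2}$, with $\omega$ small. Under $\tau$, a jump below $-2x$ occurs with probability at least $c\omega x^{-2}$. Independently, the rest of the variable is at most $x$ with probability at least $1/2$. So $(-\infty,-x]$ has probability at least $c\omega^{1+\eta}$ under $\tau$. Under $\tau_0$ its probability is $O(e^{-x})$. This proves (A.7).

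Let $\bar V^*$ be an independent copy of $\bar V_t$. For all $x\in\mathbb R$ and $|d|\le1$,
$$8\,\mathrm E\min\{1,(d'\bar V_t-x)^2\}\ge1-\mathrm E\cos(d'\bar V_t-d'\bar V^*)=1-\exp\Big\{-2\sum_{0<|j|\le m}|\sigma_0d'\mathbf c_j|^{\alpha_0}\Big\}\ge c|d|^{\alpha_0}.$$
Also $\min(1,x^2)\le2\mathrm E\min\{1,(d'\bar V_t-x)^2\}+C|d|^{\alpha_0}$.

Now put $R_t=f(Z_t+d'\bar V_t;\tau)/f_0(Z_t)$. Condition on $\bar V_t$, which is independent of $Z_t$, and apply (A.7) and the last two bounds with $x=\mu-\mu_0$. We obtain
$$\mathrm ER_t^{1/2}\le1-\Delta,\qquad\Delta:=c|d|^{\alpha_0}+c|\tau-\tau_0|^2+c_\eta\,\omega(\tau)^{1+\eta}.$$
Within each residue class modulo $2m+1$, the $R_t$ are independent. Hölder's inequality across the classes gives
$$\mathrm E\prod_t(R_t+n^{-2})^{1/(4m+2)}\le\exp\{(1-N\Delta)/(2m+1)\}.$$
Hence $\sum_t\ln(R_t+n^{-2})\le-2N\Delta+Cm^2$, except with probability $e^{-m}$.

W.h.p. this holds at all points of an $n^{-3D}$-net of $\mathcal U$ of polynomial size. Passing from any point to the net, and from $V_t$ to $\bar V_t$, changes each ratio by less than $n^{-2}$ and changes $N\Delta$ by $O(1)$. For small $\mathcal U$, the $O(n|d|^2)$ term in (3.3) is at most $N\Delta$. So w.h.p. $L_n\le-N\Delta+C\ln^4n$ throughout $\mathcal U$, and the lemma follows. $\square$

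Fix a small $\kappa>0$, and take $\eta$ small in terms of $\kappa$. Let $b_n=n^{(1-\kappa)/\alpha_0}$. Call a time $t\in(p,n]$ *ordinary* if $|Z_{t-j}|\le b_n$ for all $0<|j|\le m$, and *exceptional* otherwise. With $u,v,\tau^\circ$ as in the proof of Theorem 3.3, define
$$W_n(u,\tau)=\sum_{t\text{ exceptional}}\ln\frac{f(Z_t+d'V_t;\tau)}{f(Z_t;\tau)},\qquad\mathbf S_n=n^{-1/2}\sum_t\partial_\vartheta\ell(Z_t;\tau_0).$$

LEMMA A.7. (a) *The expansion (3.4) holds uniformly on $\mathcal U_n$.*

(b) *Uniformly for bounded $u$ in $\mathcal U_n$, $e^{W_n(u,\tau)}=\Pi_n(u)+o_p(1)$, where $\Pi_n\xrightarrow{d}e^W$ in $C(\mathbb R^p)$. Also $\mathbf S_n\xrightarrow{d}N(0,\mathbf I)$, and $\Pi_n$, $\mathbf S_n$ and $(Z_p,Z_n)$ are asymptotically independent.*

(c) *With probability tending to one as $n\to\infty$ and then $T\to\infty$, $W_n(u,\tau)\le-c|u|^{\alpha_0}$ on $\mathcal U_n\cap\{|u|\ge T\}$.*

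PROOF. (a) Let $\Psi(z)$ be the supremum of $|\partial f(z;\tau^\circ)-\partial f(z;\tau_0)|$ over $\mathcal U_n$ and over all $(z,\vartheta)$-derivatives of order zero, one or two. Integrating Lemma A.2(a) in $\beta$ gives $\int\Psi=O(n^{\eta-1})$. By (A.3) and the quotient rule, for derivatives of order one or two,
$$|\partial\ell(Z_t;\tau^\circ)-\partial\ell(Z_t;\tau_0)|\le Cn^\eta\Psi(Z_t)/f_0(Z_t).\tag{A.8}$$
The right side has mean $O(n^{2\eta-1})$.

Expand $\sum_t\ell(Z_t;\tau)$ in $\vartheta$ about $\tau^\circ$. By (A.3), the third-order remainder is $O(n^{4\eta-1/2})$. By (A.8), the first two derivatives may be evaluated at $\tau_0$. The Hessian there is $-n\mathbf I+O_p(n^{1/2})$. Thus
$$L_n(0,\tau)-L_n(0,\tau^\circ)=v'\mathbf S_n-\tfrac12v'\mathbf Iv+o_p(1).$$
The last term of (3.3) is $O(n^{1+2\eta-2/\alpha_0})=o(1)$. It remains to show that the ordinary times contribute $o_p(1)$ to $L_n(d,\tau)-L_n(0,\tau)$.

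Let $U_t=\bar V_t1\{t\text{ ordinary}\}$, which is independent of $Z_t$. Then
$$|U_t|\le Cb_n,\qquad\mathrm E|U_t|^2\le Cb_n^{2-\alpha_0},\qquad\mathrm E|U_t|\le Cb_n^{(1-\alpha_0)^+}\ln n.$$
Since $|d'U_t|\le Cn^{\eta-\kappa/\alpha_0}$, (A.3) applies, and the contribution is
$$d'\sum_tU_t\ell_0'(Z_t)+d'\sum_tU_t\{\ell'(Z_t;\tau)-\ell_0'(Z_t)\}+O\Big(n^\eta|d|^2\sum_t|U_t|^2\Big)+o(1).$$
Put $\theta=\kappa(2/\alpha_0-1)>0$. The first sum has centered, $2m$-dependent terms, so the first term is $O_p(m^{1/2}n^{\eta-\theta/2})$. The third term is $O_p(n^{3\eta-\theta})$. By (A.3) and (A.8), the difference in braces is bounded by a function of $Z_t$ with mean $O(n^{2\eta-1/2})$. So the second term is $O_p(n^{3\eta-1/2+(1-1/\alpha_0)^+}\ln n)$. As $\alpha_0<2$, all three tend to zero for small $\eta$.

(b) Let $t_1,\dots,t_K$ be the times in $[1-m,n+m]$ with $|Z_t|>b_n$, in decreasing order of $|Z_t|$. Put $y_{n,k}=n^{-1/\alpha_0}Z_{t_k}$. W.h.p. $K$ is of exact order $n^\kappa$, and these times are more than $4m$ from each other and from the ends of the interval.

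The values of $x\mapsto\mathrm P(|Z_1|>x)$ at the ordered moduli are uniform order statistics, distributed as $\Gamma_k/\Gamma_{n+2m+1}$. As in LePage, Woodroofe and Zinn [14], (2.1) then shows that $\{y_{n,k}\}$ converges to $\{y_k\}$ in finite-dimensional distributions. Since $\Gamma_k/k\to1$, it also satisfies (A.5) with $A=O_p(1)$.

Given these times and values, the other $Z_t$ in the interval are i.i.d., conditioned on $|Z_t|\le b_n$. For $0<|j|\le2m$, set $Z_{k,j}=Z_{t_k+j}$, except that with probability $\mathrm P(|Z_1|>b_n)$ we substitute an independent draw conditioned to exceed $b_n$ in modulus. Use fresh copies of $Z_1$ for all other indices, and for all indices if the times are not separated. The resulting array is i.i.d. and independent of $(K,\{y_{n,k}\})$.

For small $\kappa$, w.h.p. no substitution occurs, and these $4Km\le n^{2\kappa}$ variables satisfy
$$|Z_{k,j}|\le n^{3\kappa/\alpha_0},\qquad f_0(Z_{k,j})\ge n^{-1/16}.\tag{A.9}$$
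At an exceptional time $t=t_k+j$ we then have $d'V_t=u'\mathbf c_jy_{n,k}+O(n^{-1/2})$. Since $f$ is Lipschitz in $(z,\tau)$,
$$\frac{f(Z_t+d'V_t;\tau)}{f(Z_t;\tau)}=R_{k,j}(u)+O(n^{-1/4}),\tag{A.10}$$
where $R_{k,j}$ is formed with $y_{n,k}$.

Let $\Pi_n=\prod R_{k,j}$. By Lemma A.3(a) and (A.10), the factors with $\max(k,|j|)>J$ have product uniformly close to one for large $J$, both in $\Pi_n$ and in $e^{W_n}$. The finitely many other factors converge by continuity of $f_0$. This proves the first claim.

The times within $2m$ of some $t_k$, together with time $n$, contribute $O(n^{2\kappa+\eta-1/2})$ to $\mathbf S_n$. Given the exceedances and the array, the remaining summands are i.i.d. and independent of $(Z_p,Z_n)$. Their covariance tends to $\mathbf I$, and their fourth moments are bounded. By Hölder's inequality, their mean is $O(n^{-3(1-\kappa)/4})=o(n^{-1/2})$. The conditional law of $(Z_p,Z_n)$ tends to its unconditional law. Lyapunov's theorem, applied conditionally, completes the proof of (b).

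(c) By (A.10) and $\ln x\le(x^\gamma-1)/\gamma$, we have $W_n\le\Phi(u)+O(n^{2\kappa-\gamma/4})$. The error tends to zero for small $\kappa$. Since $n^\eta\le K^{1/\alpha_0}$ w.h.p., Lemma A.3(b) applies. $\square$

Superefficiency on the boundary has long been expected for i.i.d. stable data; see DuMouchel [11] for $\alpha_0=2$, and Nolan [18]. The mechanism in the last lemma, a score with one very heavy tail, also appears in the mixture models of Battey, McCullagh and Xiang [3].

LEMMA A.8. *Let $\beta_0=1$, and let $(\hat d,\hat\tau)$ maximize $L_n$ over $\mathcal U$. If $\hat u$ and $W_n(\hat u,\hat\tau)$ are $O_p(1)$, then $\hat\beta=1$ w.h.p.*

PROOF. Write $\dot f=\partial_\beta f$, $\dot f_0=\dot f(\cdot;\tau_0)$ and $r_t=Z_t+\hat d'V_t$. It suffices to show that w.h.p.
$$Q:=\partial_\beta L_n(\hat d,\hat\tau)=\sum_t\dot f(r_t;\hat\tau)/f(r_t;\hat\tau)>0.$$

Let $F_0$ be the distribution function of $Z_1$, and put $G(z)=\int_z^\infty\dot f_0$. Then $G=-\mathcal AF_0$, where $\mathcal A$ is the operator (A.2) with kernel $c(\operatorname{sign}y)|y|^{-1-\alpha_0}$. If $\alpha_0<1$, then $G$ is continuous and positive at the left endpoint of the support. If $\alpha_0\ge1$, then by (2.2) and Lemma A.2(b), as $z\to-\infty$,
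$$G(z)=c\int_1^\infty F_0(z+y)y^{-1-\alpha_0}dy+O(e^{z})\sim c'|z|^{-\alpha_0}.$$

Fix a small $\delta>0$. Choose $z_n^-<z_n^+$ to the left of the mode with $f_0(z_n^\pm)=n^{-1\pm\delta}$, and put $G_n=G(z_n^+)$. In all cases, the preceding facts and (2.2) give
$$|z_n^\pm|=O(\ln n),\qquad G_n\ge c/\ln n,\qquad\liminf G(z_n^-)/G_n\ge1-2\delta.$$
Every positive power of $f_0$ is integrable at $-\infty$, so $nF_0(z_n^-)\to0$. Hence w.h.p. no $Z_t$ lies below $z_n^-$. By Lemma A.2(c),
$$\int_{z_n^-}^{z_n^+}|\dot f_0|=G_n-G(z_n^-)+2\int_{z_n^-}^{z_n^+}\max(\dot f_0,0)\le(2\delta+o(1))G_n.\tag{A.11}$$

Let $Q_0=\sum_t(\dot f_0/f_0)(Z_t)1\{Z_t\ge z_n^+\}$. It has mean $NG_n$ and, by Lemma A.2(a) and (c), variance $O(n^{2-\delta})$. So $Q_0=(1+o_p(1))nG_n$.

By Lemma A.6, w.h.p. $1-\hat\beta\le n^{-1+\delta/2}$, and $|r_t-Z_t|+|\hat\tau-\tau_0|\le n^{-c}$ at all ordinary times. For a small $\theta>0$ to be chosen, take $x_n$ to the right of the mode with $f_0(x_n)=n^{-\theta}$. Then $x_n=O(n^\theta)$. We compare $Q$ with $Q_0$ on four sets of times.

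1. *Exceptional times.* By Lemma A.3(a) and (A.10), outside a fixed finite set of indices the ratios in $W_n(\hat u,\hat\tau)$ exceed $1/3$ and have bounded product, with probability close to one. The other ratios are $O_p(1)$. Since $W_n(\hat u,\hat\tau)=O_p(1)$, the smallest ratio is bounded away from zero in probability. By (A.9), these times contribute $O_p(n^{2\kappa+1/16})$ to each sum.

2. *Ordinary times with $Z_t>x_n$.* By (A.1), there are $O_p(n^{1-2\gamma\theta})$ of them. By Lemma A.2(c) and (A.3), each contributes $O(n^{\gamma\theta})$ to each sum.

3. *Ordinary times with $z_n^+\le Z_t\le x_n$.* Here $f_0(Z_t)\ge n^{-1+\delta}$. Use Lemma A.2(a) for the change in $\beta$ and Lemma A.2(d) for the other changes. This gives $f(r_t;\hat\tau)=f_0(Z_t)(1+O(n^{-c}))$, with $c$ independent of $\theta$. Also $\dot f(r_t;\hat\tau)=\dot f_0(Z_t)+O(n^{-c})$. Corresponding terms thus differ by $O(n^{-c})/f_0(Z_t)$, for a total of $O_p(n^{1-c+\theta})$. Take $\theta<c$.

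4. *Ordinary times with $z_n^-\le Z_t<z_n^+$.* By (A.3), each term of $Q$ has modulus at most $2(|\dot f_0(Z_t)|+Cn^{-c})/f_0(Z_t)$. By (A.11), the sum of these bounds has mean at most $(4\delta+o(1))nG_n$. It therefore exceeds $nG_n/2$ with probability at most $8\delta+o(1)$.

The first three sets contribute $o_p(nG_n)$ to $Q-Q_0$. Hence $\limsup\mathrm P(Q\le0)\le8\delta$, and $\delta$ is arbitrary. $\square$

## REFERENCES

[1] Andrews, B., Calder, M. and Davis, R. A. (2009). Maximum likelihood estimation for α-stable autoregressive processes. *Ann. Statist.* **37** 1946–1982.

[2] Andrews, B. and Davis, R. A. (2013). Model identification for infinite variance autoregressive processes. *J. Econometrics* **172** 222–234.

[3] Battey, H., McCullagh, P. and Xiang, D. (2025). Non-standard boundary behaviour in two-component mixture models. Preprint.

[4] Breidt, F. J., Davis, R. A., Lii, K.-S. and Rosenblatt, M. (1991). Maximum likelihood estimation for noncausal autoregressive processes. *J. Multivariate Anal.* **36** 175–198.

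[5] Brudnyi, Yu. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in *n* variables. *Math. USSR-Izv.* **7** 345–356.

[6] Chambers, J. M., Mallows, C. L. and Stuck, B. W. (1976). A method for simulating stable random variables. *J. Amer. Statist. Assoc.* **71** 340–344.

[7] Cox, G. (2020). Almost sure uniqueness of a global minimum without convexity. *Ann. Statist.* **48** 584–606.

[8] Davis, R. A., Knight, K. and Liu, J. (1992). *M*-estimation for autoregressions with infinite variance. *Stochastic Process. Appl.* **40** 145–180.

[9] Donoho, D. (1981). On minimum entropy deconvolution. In *Applied Time Series Analysis II* 565–608. Academic Press.

[10] DuMouchel, W. H. (1973). On the asymptotic normality of the maximum-likelihood estimate when sampling from a stable distribution. *Ann. Statist.* **1** 948–957.

[11] DuMouchel, W. H. (1983). Estimating the stable index α in order to measure tail thickness: A critique. *Ann. Statist.* **11** 1019–1031.

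[12] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley.

[13] Kawamo, E. and Masuda, H. (2026). Asymptotic inference for skewed stable Ornstein–Uhlenbeck process. arXiv:2601.19071.

[14] LePage, R., Woodroofe, M. and Zinn, J. (1981). Convergence to a stable distribution via order statistics. *Ann. Probab.* **9** 624–632.

[15] Lieb, E. H. (1978). Proof of an entropy conjecture of Wehrl. *Comm. Math. Phys.* **62** 35–41.

[16] Lii, K.-S. and Rosenblatt, M. (1996). Maximum likelihood estimation for nonGaussian nonminimum phase ARMA sequences. *Statist. Sinica* **6** 1–22.

[17] Matsui, M. (2019). Asymptotics of maximum likelihood estimation for stable law with continuous parameterization. arXiv:1901.09303.

[18] Nolan, J. P. (2001). Maximum likelihood estimation and diagnostics for stable distributions. In *Lévy Processes: Theory and Applications* 379–400. Birkhäuser.

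[19] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

[20] Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* **23** 339–362.

[21] Wu, R. (2013). *M*-estimation for general ARMA processes with infinite variance. *Scand. J. Stat.* **40** 571–591.

[22] Yamazato, M. (1978). Unimodality of infinitely divisible distribution functions of class *L*. *Ann. Probab.* **6** 523–531.

[23] Zolotarev, V. M. (1986). *One-Dimensional Stable Distributions.* Amer. Math. Soc.
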